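\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\RZ}{RZ}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\procdh}{\mathrm{procdh}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
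\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimc}{\dim^{c}}
\newcommand{\dimcv}{\dim^{c}_{v}}

\begin{document}
\title{The procdh topos without Noetherian hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kelly and Saito showed that the procdh topos of a scheme of valuative dimension $d$ with Noetherian topological space has homotopy dimension at most $2d$, is hypercomplete, and has enough points. We extend these theorems to qcqs schemes carrying a dimension function which is semicontinuous for the constructible topology.

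Some hypothesis is needed: all three conclusions can fail for a union of lines through a point. For countable affine schemes of finite valuative dimension, we show that our conditions for finite homotopy dimension and for hypercompleteness are the weakest ones which depend only on the reduced scheme.
\end{abstract}

\tableofcontents

\section{Introduction}

The cdh $\infty$-topos of a qcqs scheme has homotopy dimension at most the valuative dimension, by a theorem of Elmanto, Hoyois, Iwasa and Kelly, \cite[\S 2.4]{EHIK}. This is what allows one to compare cdh sheaves by evaluating them on valuation rings, and it requires no Noetherian assumption.

In \cite{KS}, Kelly and Saito introduced a variant which sees nilpotents, and for which the $K$-theory of Noetherian schemes is a sheaf. Their \emph{procdh topology} on the category $\Sch_S$ of finitely presented $S$-schemes is generated by Nisnevich coverings and the families
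\[ \{Z_n \to X\}_{n \geq 1} \sqcup \{Y \to X\}, \]
where the $Z_n$ are the infinitesimal neighbourhoods of a finitely presented closed subscheme $Z \subseteq X$, and $Y \to X$ is proper and an isomorphism over $X \setminus Z$. Write $\cT_S = \Shv_{\procdh}(\Sch_S, \cS)$ for the associated $\infty$-topos. They prove that if $S$ has valuative dimension $d < \infty$ \emph{and Noetherian topological space}, then $\cT_S$ has homotopy dimension $\leq 2d$, is hypercomplete, and has enough points, \cite[Thm.7.10, Cor.7.14, Cor.7.22]{KS}.

The cdh case suggests that the second hypothesis is superfluous. We show that it cannot be removed, and determine what should replace it.

\begin{defi}[Definition~\ref{defi:weight}, Definition~\ref{defi:valweight}]
A \emph{weight} on a qcqs scheme $S$ is a function $w$ from $S$ to the ordinals which is upper semicontinuous for the constructible topology and strictly decreases under specialisation. A weight with values in $\NN$ is \emph{valuative} if
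\[ w(x) \geq w(x') + \trdeg(\kk(V)/\kk(x')) + 1 \]
for every valuation ring $V \subsetneq \kk(x)$ with centre $x' \in S$ and residue field $\kk(V)$.

We say $S$ is \emph{ranked} if it admits a weight. We write $\dimc S$, resp.\ $\dimcv S$, for the least value of $\max w$ among weights, resp.\ valuative weights.
\end{defi}

\begin{theo}[Theorem~\ref{theo:main}, Corollary~\ref{coro:postnikov}] \label{theo:A}
Let $S$ be a qcqs scheme.
\begin{enumerate}
 \item If $\dimcv S \leq d$, then $\cT_S$ has homotopy dimension $\leq 2d$ and its Postnikov towers converge. If $\dim_v S$ and $\dimc S$ are finite, one can take $d = \dim_v S \cdot \dimc S$.
 \item If $S$ is ranked and its local rings have finite valuative dimension, then $\cT_S$ has enough points and is hypercomplete.
 \item If $S$ is ranked, then the topos of procdh sheaves of sets has enough points.
\end{enumerate}
\end{theo}

A scheme with Noetherian topological space is ranked and has $\dimcv S = \dim_v S$, so this contains the results of Kelly and Saito with the same bound. The bound $2d$ now also holds for every qcqs scheme which is integral or pro-\'etale over a Noetherian scheme of dimension $d$, for instance an absolute integral closure. Parts (2) and (3) apply to all Noetherian schemes, including those of infinite dimension.

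Without a weight, every conclusion can fail.

\begin{theo}[Theorem~\ref{theo:lines}] \label{theo:B}
Let $\FF$ be a field, $I$ an infinite set, and
\[ \XX^I = \Spec \FF[x_i : i \in I]/\langle x_ix_j : i \neq j \rangle, \]
a reduced scheme of valuative dimension one. Then $\cT_{\XX^I}$ has infinite cohomological dimension and is not hypercomplete. If $I$ is uncountable, the topos of procdh sheaves of sets does not have enough points.
\end{theo}

More generally, hypercompleteness fails as soon as a finite dimensional local ring has a maximal ideal which is the radical of a countably generated ideal but not of a finitely generated one, Prop.\ref{prop:punctured}.

The hypotheses of Theorem~\ref{theo:A}, like those in \cite{KS}, are unchanged by passing to a \emph{thickening}, that is, along a surjective closed immersion $S \to S'$. For countable rings, the first two are the best possible hypotheses with this property.

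\begin{theo}[Theorem~\ref{theo:optimal}] \label{theo:C}
Let $S$ be the spectrum of a countable ring of finite valuative dimension. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
 \item $\dimc S$ is finite.
 \item $\cT_{S'}$ has finite homotopy dimension for every thickening $S'$ of $S$.
 \item $\cT_{S'}$ has finite cohomological dimension for every thickening $S'$ of $S$.
 \item Postnikov towers converge in $\cT_{S'}$ for every thickening $S'$ of $S$.
\end{enumerate}
Moreover, $S$ is ranked if and only if $\cT_{S'}$ is hypercomplete for every thickening $S'$.
\end{theo}

The thickenings cannot be left out, because finiteness of the homotopy dimension is sensitive to nilpotents. There is a one dimensional scheme of procdh homotopy dimension $\leq 1$ which has a thickening of infinite cohomological dimension, Exam.\ref{exam:nil}.

\subsection{Methods and earlier work}

The induction proving Theorem~\ref{theo:A} is the one in \cite[Thm.7.10]{KS}: find a section on a modification, then descend it by procdh excision. Kelly and Saito modify the scheme away from all of its generic points at once. The schemes $\XX^I$ are their example showing that this step can break down, \cite[Counterexample 4.12]{KS}. We use only the points of maximal weight, which form a compact set. As in \cite{KS} and \cite{EHIK}, the estimates ultimately rest on the work of Clausen and Mathew, \cite{CM}. Weights are governed by a Cantor--Bendixson process, similar in spirit to the dispersions of \cite{BBG}.

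The negative results iterate the classical formula $\lim^1_n \bigoplus_{k \geq n} W = \prod W / \bigoplus W$ along a tree. This produces a space which is not hypercomplete, for a reason modelled on Lurie's example of the Hilbert cube, \cite[6.5.4.8]{HTT}. We then realise this space as a retract of a closed subtopos of the product of $\cT_S$ with a profinite set.

\subsection{What is not proved}

We do not claim Theorem~\ref{theo:C} for uncountable rings, nor a converse to Theorem~\ref{theo:A}(3). We also do not compute the exact homotopy dimension of any given scheme.

\subsection{Notation and conventions} \label{subsec:conv}

A \emph{constructible neighbourhood} of a point in a spectral space is a constructible subset containing it. A subset is \emph{proconstructible} if it is closed in the constructible topology, which is compact. Such a subset is spectral, and its closure consists of the specialisations of its points. A \emph{generic point} is a point with no proper generisation. We write $R[\eps]$ for $R[\eps]/\eps^2$.

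As in \cite{HTT}, an object is \emph{$n$-connective} if its $(n-1)$-truncation is final, so a space is $0$-connective when it is nonempty. An $\infty$-topos has \emph{homotopy dimension $\leq n$} if every $n$-connective object has a global section, and is \emph{hypercomplete} if $\infty$-connective morphisms are equivalences. \emph{Postnikov towers converge} if $F \simeq \lim_n \tau_{\leq n}F$ for all $F$; this stronger property is the one called hypercompleteness in \cite{KS}.

We extend a presheaf $F$ on $\Sch_S$ to qcqs $S$-schemes by $F(T) = \colim_{T \to X} F(X)$, with $X \in \Sch_S$. The extension sends cofiltered limits with affine transition morphisms to colimits, and is a Nisnevich sheaf if $F$ is. A ring is \emph{prorh local} if it has the form $V \times_{A/\m} A$, where $(A, \m)$ is local of dimension zero and $V$ is a valuation ring of $A/\m$. It is \emph{procdh local} if moreover $V$ is henselian. We use the following results, for an arbitrary qcqs scheme $S$.

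\begin{enumerate}[label=(F\arabic*), leftmargin=3em]
 \item The points of the procdh topos, of sets or of spaces, are the functors $F \mapsto F(R)$ for procdh local rings $R$ over $S$, \cite[\S 3, Prop.3.5, Lem.7.16]{KS}. We call the $F(R)$ the \emph{stalks} of $F$.
 \item The henselised local rings of an \'etale algebra over a prorh local ring are procdh local, \cite[Prop.3.12]{KS}.
 \item For $F \in \cT_S$ and a family $\{Z_n \to X\}_n \sqcup \{Y \to X\}$ as above, we have, \cite[Thm.6.1]{KS},
 \[ F(X) \simeq F(Y) \times_{\lim_n F(Z_n \times_X Y)} {\lim}_n F(Z_n). \]
 \item The $\infty$-topos of a spectral space of Krull dimension $\leq d$, and the small Nisnevich $\infty$-topos of a qcqs scheme of Krull dimension $\leq d$, have homotopy dimension $\leq d$, \cite[Thm.3.12, Thm.3.18]{CM}. Their underlying $1$-topoi have enough points in any dimension, so connectivity can be checked on stalks.
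\end{enumerate}

\section{Weights}

In this section we compare $\dimc$ and $\dimcv$ with the usual dimensions, and show that weights pass to schemes of finite presentation.

\subsection{Constructible dimension}

\begin{defi} \label{defi:weight}
A \emph{weight} on a spectral space $X$ is an ordinal valued function $w$ such that
\begin{enumerate}[label=(W\arabic*), leftmargin=3.5em]
 \item every $x$ has a constructible neighbourhood on which $w \leq w(x)$, and
 \item $w(x) > w(x')$ whenever $x'$ is a proper specialisation of $x$.
\end{enumerate}
If a weight exists we say $X$ is \emph{ranked}, and $\dimc X$ is the least value of $\max w$. Otherwise we set $\dimc X = \infty$.
\end{defi}

Condition (W1) says that the sets $\{w \geq \alpha\}$ are proconstructible. So if $X \neq \varnothing$ the maximum is attained, on a proconstructible set of generic points.

There is a canonical way to look for a weight. Let $X'$ be the closure, in the constructible topology, of the set of non-closed points of $X$. Put $X^{(0)} = X$ and $X^{(\alpha+1)} = (X^{(\alpha)})'$, take intersections at limit ordinals, and write $X^{(\infty)}$ for the eventual value. If $C \subseteq X$ is proconstructible then $C^{(\alpha)} \subseteq C \cap X^{(\alpha)}$, with equality if $C$ is closed and constructible.

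\begin{lemm} \label{lemm:derivative}
The space $X$ has a weight with values $< \alpha$ if and only if $X^{(\alpha)} = \varnothing$.
\end{lemm}

\begin{proof}
For any weight, $X^{(\beta)} \subseteq \{w \geq \beta\}$ by induction on $\beta$. Conversely, another induction shows that a proper generisation of a point of $X^{(\beta)}$ lies in $X^{(\beta+1)}$. So if $X^{(\alpha)} = \varnothing$, then $w(x) = \max\{\beta : x \in X^{(\beta)}\}$ is a weight with values $< \alpha$.
\end{proof}

\subsection{Valuative weights}

\begin{defi} \label{defi:valweight}
A \emph{valuative weight} on a qcqs scheme $X$ is a function $w : X \to \NN$ satisfying (W1) and
\begin{enumerate}[leftmargin=3.5em]
 \item[(W3)] $w(x) \geq w(x') + \trdeg(\kk(V)/\kk(x')) + 1$ whenever $V \subsetneq \kk(x)$ is a valuation ring and $\Spec \kk(x) \to X$ extends to a morphism $\Spec V \to X$ sending the closed point to $x'$.
\end{enumerate}
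We write $\dimcv X \in \NN \cup \{\infty\}$ for the least value of $\max w$.
\end{defi}

Every specialisation is realised by a valuation ring, so (W3) implies (W2). We recall two standard facts, cf.\ \cite[Ch.VI, \S 10]{Bou}.
\begin{enumerate}[label=(V\arabic*), leftmargin=3em]
 \item If $V$ is a valuation ring of a field $L$ and $V_0 = V \cap L_0$ for a subfield $L_0$, then $\trdeg(\kk(V)/\kk(V_0)) \leq \trdeg(L/L_0)$. The inequality is strict if the right side is finite, $V_0 = L_0$, and $V \neq L$.
 \item The function $x \mapsto \dim_v \overline{\{x\}}$ satisfies the inequality in (W3). Indeed, for finite $s \leq \trdeg(\kk(V)/\kk(x'))$, a valuation of rank $m$ on $\kk(x')$ has an extension of rank $\geq m+s$ to $\kk(V)$, and this can be composed with $V$.
\end{enumerate}

\begin{lemm} \label{lemm:pullback}
Let $w$ be a weight on a qcqs scheme $S$, and $f : X \to S$ a morphism of finite presentation. Put $\delta(x) = \trdeg(\kk(x)/\kk(f(x)))$. Then $x \mapsto \omega \cdot w(f(x)) + \delta(x)$ is a weight on $X$. If $w$ is valuative, then $x \mapsto w(f(x)) + \delta(x)$ is a valuative weight.
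\end{lemm}

\begin{proof}
It suffices to check (W1) for $\delta$. The fibre through $x$ is Noetherian, so some finitely presented closed subscheme $Z \subseteq X$ meets it exactly in the closure of $x$. The fibres of $Z \to S$ have dimension $\delta(x)$ over a constructible neighbourhood $C$ of $f(x)$, \cite[05F9]{Stacks}. Then $\delta \leq \delta(x)$ on $Z \cap f^{-1}C$.

A proper specialisation either decreases $w \circ f$, or takes place in a fibre and decreases $\delta$. This gives (W2) for the first function.

For (W3), take $V \subsetneq \kk(x)$ with centre $x'$. Put $s = f(x)$, $s' = f(x')$ and $V_0 = V \cap \kk(s)$. We must show
\[ w(s) + \delta(x) \geq w(s') + \trdeg(\kk(V_0)/\kk(s')) + \trdeg(\kk(V)/\kk(V_0)) + 1. \]
If $V_0 \neq \kk(s)$, add (W3) for $V_0$ to (V1). If $V_0 = \kk(s)$, then $s' = s$ and this is the strict form of (V1).
\end{proof}

\begin{prop} \label{prop:compare}
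Let $X$ be a nonempty qcqs scheme.
\begin{enumerate}
 \item We have $\dim_v X \leq \dimcv X$.
 \item If $\dim_v X$ and $\dimc X$ are finite, then $\dimcv X \leq \dim_v X \cdot \dimc X$.
 \item If $X$ has Noetherian topological space, then $X$ is ranked and $\dimcv X = \dim_v X$.
 \item If $f : X \to X_0$ is any morphism of qcqs schemes with algebraic residue field extensions, then $\dimcv X \leq \dimcv X_0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $w$ be a valuative weight, $V$ a valuation ring of $\kk(x)$ centred on $X$, and $0 = \p_0 \subsetneq \dots \subsetneq \p_n$ primes of $V$. Elements $a_i \in \p_i \setminus \p_{i-1}$ define a morphism $\Spec V \to \mathbb{A}^n_X$ under which the $\p_i$ have distinct images. The image of $\p_0$ has weight $w(x)$ for the valuative weight of Lemma~\ref{lemm:pullback}, so $n \leq w(x)$.

(2) By (V2), in the situation of (W3) we have $\trdeg(\kk(V)/\kk(x')) + 1 \leq \dim_v X$. So $\dim_v X$ times an $\NN$-valued weight is valuative.

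(3) Each $\overline{\{x\}}$ is constructible, so (W2) implies (W1). Specialisation is well founded, and its rank function is a weight. If $\dim_v X$ is finite, then $x \mapsto \dim_v \overline{\{x\}}$ is a valuative weight by (V2).

(4) A nontrivial valuation of $\kk(x)$ is nontrivial on $\kk(f(x))$, and the extension of their residue fields is algebraic by (V1). So valuative weights pull back along $f$.
\end{proof}

\begin{exam}
A Noetherian scheme $X_0$ has $\dim_v X_0 = \dim X_0$, \cite[Prop.2.3.2]{EHIK}. Hence $\dimcv X \leq \dim X_0$ for every qcqs scheme $X$ which is integral or pro-\'etale over $X_0$. In another direction, an irreducible qcqs scheme of Krull dimension one and valuative dimension $d < \infty$ has $\dimcv = d$, whether or not its space is Noetherian: give the generic point weight $d$ and all other points weight zero.
\end{exam}

\section{Riemann-Zariski spaces}

In this section we attach a Riemann-Zariski space to a compact set of generic points, and show that its local rings are prorh local, Prop.\ref{prop:localrings}. Throughout, $X$ is a qcqs scheme and $G \subseteq X$ is a proconstructible set of generic points.

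\begin{defi}
A \emph{$G$-modification} is a proper morphism of finite presentation $Y \to X$ which is an isomorphism over an open neighbourhood of $G$. We regard $G$ as a subset of $Y$ as well. The category $\Mod(X,G)$ of $G$-modifications has finite limits, and is therefore cofiltered. We define the spectral space
\[ \RZ(X,G) = \lim_{Y \in \Mod(X,G)} |Y|. \]
For a point $z = (z_Y)_Y$ we put $\OO_z = \colim_Y \OO_{Y,z_Y}$. The space of generisations of $z$ is $\Spec \OO_z$.
\end{defi}

\begin{lemm} \label{lemm:cut}
Let $Y$ be a qcqs scheme, $G_0 \subseteq Y$ a quasi-compact set of generic points, and $N \subseteq Y$ a quasi-compact open disjoint from $G_0$. There is a finitely presented closed immersion $Y_0 \to Y$ with image $Y \setminus N$ which is an isomorphism over an open neighbourhood of $G_0$.
\end{lemm}

\begin{proof}
Choose an ideal $\cI$ of finite type defining $Y \setminus N$. At each point of $G_0$ it is a proper ideal in a local ring of dimension zero, so it is nilpotent near that point. By quasi-compactness, some $\cI^n$ vanishes near $G_0$. Take $Y_0 = V(\cI^n)$.
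\end{proof}

\begin{prop} \label{prop:localrings}
For every $z \in \RZ(X,G)$, the ring $\OO_z$ is prorh local and $\dim \OO_z \leq \dim_v \OO_{X,z_X}$.
\end{prop}

\begin{proof}
\emph{Step 1. Some $g \in G$ specialises to $z_Y$ in every $Y$.} If $z_Y$ had a quasi-compact open neighbourhood disjoint from $G$, Lemma~\ref{lemm:cut} would give a $G$-modification $Y_0 \subseteq Y$ missing $z_Y$, which is absurd. So $z_Y$ is a specialisation of a point of $G$. The sets of such points, for varying $Y$, are a directed family of nonempty proconstructible subsets of $G$. Take $g$ in their intersection.

\emph{Step 2. If $Y \in \Mod(X,G)$, and $Y' \to Y$ is proper, of finite presentation, and an isomorphism over a quasi-compact open $D \ni g$, then $\Spec \OO_z \to Y$ lifts to $Y'$.} Put $G_0 = G \cap D$ and $G_1 = G \setminus D$. The closure of $G_0$ misses $G_1$, because the points of $G_1$ are generic. So $G_1$ has a quasi-compact open neighbourhood $N \subseteq Y$ disjoint from $G_0$. Lemma~\ref{lemm:cut} gives $Y_0 \subseteq Y'$ which is empty over $N$ and agrees with $Y'$ near $G_0$. It also gives $Y_1 \subseteq Y$ which misses $D$ and agrees with $Y$ near $G_1$. Then $Y_0 \sqcup Y_1$ is a $G$-modification over $Y$. The image of $z$ in it is a specialisation of $g$, so it lies in $Y_0$. This gives the lift.

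\emph{Step 3. The morphism $\OO_z \to A := \OO_{X,g}$ is injective.} Represent an element of the kernel by a function $a$ on an affine neighbourhood $U$ of some $z_Y$. Extend $a\OO_U$ to an ideal $\cI$ of finite type on $Y$, \cite[01PD]{Stacks}. Step 2 applies to $V(\cI) \to Y$, so $a = 0$ in $\OO_z$.

\emph{Step 4. If $a, b \in \OO_z$ and $b$ is a unit in $A$, then $a \mid b$ or $b \mid a$.} Represent $a, b$ on $U \subseteq Y$ as before, and extend $\OO_U^2/(b,-a)$ to a finitely presented module $\cM$ on $Y$, \cite[01PD]{Stacks}. The morphism $\PP(\cM) \to Y$ is an isomorphism over $U[b^{-1}]$. By Step 2, there is a unimodular pair $(c,c')$ in $\OO_z$ with $bc = ac'$. One of $c, c'$ is a unit.

Now let $\n$ be the preimage of the maximal ideal $\m$ of $A$, so $A = (\OO_z)_\n$. By Step 4, $V = \OO_z/\n$ is a valuation ring of $\kk(g)$, and every $b \notin \n$ divides every $a \in \n$. With Step 3 this shows $\n = \m$, that is, $\OO_z = V \times_{A/\m} A$. Finally $\dim \OO_z = \dim V$, and $V$ is centred at $z_X$.
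\end{proof}

\section{Homotopy dimension}

In this section we prove Theorem~\ref{theo:A}. We will often use the following observation.

\begin{rema} \label{rema:paths}
Suppose that on some site every sheaf with $n$-connective stalks has a global section. Applying this to iterated sheaves of paths between sections, we find that a sheaf with $(n+c)$-connective stalks has a $c$-connective space of global sections. Similarly, if every sheaf with contractible stalks has a global section, then the global sections of such a sheaf are contractible.
\end{rema}

\subsection{Sections on modifications}

\begin{lemm} \label{lemm:nis}
Let $F \in \cT_X$, and let $T$ be a qcqs $X$-scheme whose local rings are prorh local. If $\dim T \leq d$ and the stalks of $F$ are $(d+c)$-connective, then $F(T)$ is $c$-connective. If $F \subseteq \ast$ has nonempty stalks, then $F(T) \neq \varnothing$, whatever the dimension of $T$.
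\end{lemm}

\begin{proof}
By (F2), the stalks of $F$ on the small Nisnevich site of $T$ are procdh stalks. Apply (F4).
\end{proof}

Recall that sections of a sheaf on a spectral space over a cofiltered intersection of quasi-compact opens are the colimit of the sections over these opens, cf.\ \cite[\S 3]{CM}.

\begin{lemm} \label{lemm:zar}
Let $X$ be a ranked spectral space in which the generisations of each point form a finite dimensional space. If a sheaf of spaces $F$ on $X$ has contractible stalks, then $F(X)$ is contractible.
\end{lemm}

\begin{proof}
We use induction on the maximum of a weight. By Remark~\ref{rema:paths} it suffices to find a section. The points of maximal weight form a zero dimensional spectral space, which is the intersection of its quasi-compact open neighbourhoods. By (F4), $F(U) \neq \varnothing$ for one such neighbourhood $j : U \to X$. Let $i : Z \to X$ be the closed complement. Gluing, \cite[\S A.8]{HA}, gives
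\[ F(X) \simeq F(U) \times_{\Gamma(Z, i^*j_*j^*F)} \Gamma(Z, i^*F). \]
The stalk of $j_*j^*F$ at $x$ is the space of sections of $F$ on the generisations of $x$ in $U$, which is contractible by (F4). So both terms involving $Z$ are contractible by induction.
\end{proof}

\begin{prop} \label{prop:section}
Let $X$ be a qcqs scheme, $G \subseteq X$ a proconstructible set of generic points, and $F \in \cT_X$. Assume one of the following.
\begin{enumerate}
 \item $\dim_v X \leq d$ and the stalks of $F$ are $2d$-connective.
 \item $X$ is ranked, its local rings have finite valuative dimension, and the stalks of $F$ are contractible.
 \item $F \subseteq \ast$ and the stalks of $F$ are nonempty.
\end{enumerate}
Then $F(Y) \neq \varnothing$ for some $G$-modification $Y$.
\end{prop}

\begin{proof}
A quasi-compact open of $\RZ(X,G)$ is the preimage of a quasi-compact open $U$ of some $Y$. Assign to it the space $\colim_{Y' \to Y} F(U \times_Y Y')$. Finite open coverings descend to some $Y'$, and filtered colimits commute with finite limits, so this defines a sheaf $\widetilde{F}$ on $\RZ(X,G)$. Its stalk at $z$ is $F(\OO_z)$, and its space of global sections is $\colim_Y F(Y)$. We must show that the latter is nonempty. Proposition~\ref{prop:localrings} allows us to apply Lemma~\ref{lemm:nis} to each $\Spec \OO_z$.

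In case (1), the stalks of $\widetilde{F}$ are $d$-connective and $\dim \RZ(X,G) \leq d$, so (F4) applies. In case (3), $\widetilde{F} \subseteq \ast$ has nonempty stalks, so $\widetilde{F} = \ast$. In case (2), the stalks of $\widetilde{F}$ are contractible. The preimage of $\Spec \OO_{X,x}$ in $\RZ(X,G)$ is finite dimensional for each $x$, so by (F4) the direct image of $\widetilde{F}$ on $X$ has contractible stalks. We conclude by Lemma~\ref{lemm:zar}.
\end{proof}

\subsection{The induction}

Fix a weight $w$ on $S$, and equip every $X \in \Sch_S$ with a weight $w_X$ using one of the two formulas in Lemma~\ref{lemm:pullback}, the same one for all $X$. Note that $w_X(x)$ depends only on $\Spec \kk(x) \to S$.

\begin{lemm} \label{lemm:boundary}
Let $X \in \Sch_S$ be nonempty, $\mu = \max w_X$, and $G = \{w_X = \mu\}$. Every $G$-modification contains, as a closed subscheme, a $G$-modification $Y$ with the following property. There is a finitely presented closed subscheme $Z \subseteq X$ such that $Y \to X$ is an isomorphism over $X \setminus Z$, and all points of $Z$ and $Z \times_X Y$ have weight $< \mu$.
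\end{lemm}

\begin{proof}
Say the given modification $Y_1 \to X$ is an isomorphism over the quasi-compact open $D_1 \supseteq G$. Let $\Sigma \subseteq Y_1$ be the set of points of weight $\geq \mu$ lying over $X \setminus D_1$. It is proconstructible. It misses the closure of $G$, since proper specialisations of points of $G$ have weight $< \mu$. So $\Sigma$ has a quasi-compact open neighbourhood disjoint from $G$, and Lemma~\ref{lemm:cut} gives a $G$-modification $Y \subseteq Y_1$ missing $\Sigma$. All points of $Y \setminus G$ have weight $< \mu$. Choose a quasi-compact open $D \supseteq G$ over which $Y \to X$ is an isomorphism, and let $Z$ be a finitely presented closed subscheme with support $X \setminus D$.
\end{proof}

\begin{theo} \label{theo:main}
Let $S$ be a qcqs scheme.
\begin{enumerate}
 \item If $\dimcv S \leq d < \infty$, then $\cT_S$ has homotopy dimension $\leq 2d$.
 \item If $S$ is ranked and its local rings have finite valuative dimension, then $\cT_S$ has enough points and is hypercomplete.
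 \item If $S$ is ranked, then the topos of procdh sheaves of sets has enough points.
\end{enumerate}
\end{theo}

\begin{proof}
(1) Use a valuative weight $w \leq d$ and the second formula of Lemma~\ref{lemm:pullback}. We show by induction on $\mu$ that if $X \in \Sch_S$ has $w_X \leq \mu$, then every $F \in \cT_X$ with $2\mu$-connective stalks has a global section.

We may assume $G = \{w_X = \mu\}$ is nonempty. We have $\dim_v X \leq \mu$, Prop.\ref{prop:compare}, so $F(Y) \neq \varnothing$ for some $G$-modification $Y$, Prop.\ref{prop:section}. Shrink $Y$ and choose $Z$ as in Lemma~\ref{lemm:boundary}. The spaces $F(Z_n)$ and $F(Z_n \times_X Y)$ are $2$-connective: for $\mu = 0$ the schemes are empty, and for $\mu > 0$ this is the induction hypothesis with Remark~\ref{rema:paths}. The limit of a tower of simply connected spaces is nonempty and connected. So (F3) presents $F(X)$ as a fibre product of nonempty spaces over a connected space, and it is nonempty.

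(2) Use the first formula of Lemma~\ref{lemm:pullback}. The local rings of every $X \in \Sch_S$ have finite valuative dimension, \cite[Lem.7.2]{KS}. We claim that $F(X)$ is contractible if $F \in \cT_X$ has contractible stalks, and use transfinite induction on $\max w_X$. Proposition~\ref{prop:section}(2) and Lemma~\ref{lemm:boundary} give $Y$ and $Z$ with $F(Y) \neq \varnothing$, and with $F(Z_n)$ and $F(Z_n \times_X Y)$ contractible. So $F(X) \neq \varnothing$ by (F3), and the claim follows by Remark~\ref{rema:paths}.

If $F_1 \to F_2$ is an equivalence on stalks, the claim shows that its pullback along any $X \to F_2$ with $X \in \Sch_S$ is an equivalence. So $F_1 \to F_2$ is an equivalence. In particular this applies to $\infty$-connective morphisms.

(3) The same induction, using Proposition~\ref{prop:section}(3), shows that a subsheaf of the final object of $\cT_X$ with nonempty stalks is final. So stalks detect epimorphisms of sheaves of sets. Applying this to diagonals, they detect isomorphisms.
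\end{proof}

\begin{coro} \label{coro:postnikov}
If $\dimcv S$ is finite, then $\cT_X$ has finite homotopy dimension for all $X \in \Sch_S$, and Postnikov towers converge in $\cT_S$.
\end{coro}

\begin{proof}
Each $\dimcv X$ is finite, Lem.\ref{lemm:pullback}. So for fixed $X$, the connectivity of the map $F(X) \to (\tau_{\leq n}F)(X)$ tends to infinity with $n$.
\end{proof}

\section{Test families}

In this section we construct spaces $M_r$ with cohomology in degree $r$, whose limit is not hypercomplete, Prop.\ref{prop:M}. We then give a condition on a ring which transfers these properties to its procdh topos, Prop.\ref{prop:retract}.

\subsection{The test spaces}

Fix $r \in \NN \cup \{\infty\}$. Let $K_r$ be the set of sequences of positive integers of length $\leq r$, including the empty sequence and, if $r = \infty$, the infinite ones. A \emph{node} is a finite sequence $\sigma \in K_r$. It is \emph{inner} if its length satisfies $|\sigma| < r$. An \emph{edge} is a nonempty node $e = \sigma k$, and $\sigma$ is its \emph{parent}. The \emph{edges of} $\kappa \in K_r$ are its nonempty finite initial segments. Write $K^\sigma \subseteq K_r$ for the set of sequences beginning with $\sigma$. The $K^\sigma$ and their complements generate a profinite topology on $K_r$.

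\begin{defi}
Let $M_r$ be the locale over $K_r$ obtained by freely adjoining an open $L_\sigma$ for each inner node $\sigma$, subject to the relations
\begin{equation} \label{equa:relation}
L_\sigma \cup \bigcup_{k \geq 1} K^{\sigma k} = M_r.
\end{equation}
\end{defi}

A locale with countably many generators and relations is spatial, \cite{FG}, \cite{Hec}, so we treat $M_r$ as a topological space. Its points are the pairs $u = (\kappa, H)$, where $\kappa \in K_r$ and $H$ is a set of edges of $\kappa$. Such a point lies in $L_\sigma$ exactly when no edge in $H$ has parent $\sigma$. Truncation gives maps $\pi : M_{r+1} \to M_r$, and the presentation shows that $M_\infty = \lim_r M_r$ as locales.

For finite $r$, the points $(\sigma, \varnothing)$ with $|\sigma| = r$ form a discrete open subspace of $M_r$. For an abelian group $W$, let $\cF_r(W)$ be the extension by zero of the constant sheaf $W$ on this subspace, and put $QW = \prod_{k \geq 1} W / \bigoplus_{k \geq 1} W$.

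\begin{prop} \label{prop:M}
For finite $r$ we have $H^r(M_r, \cF_r(W)) \cong Q^rW$. The $\infty$-topos $\Shv(M_\infty, \cS)$ contains an $\infty$-connective object which is not final.
\end{prop}

\begin{proof}
Let $r$ be finite. For a point $(\sigma, H)$, let $U(\sigma,H)$ be the intersection of $K^\sigma$ with those $L_\tau$ for which $\tau$ is the parent of an edge of $\sigma$ not in $H$. If $|\sigma| = r$ this is the smallest neighbourhood of $(\sigma,H)$. If $\sigma$ is inner, a basis of neighbourhoods is given by
\[ U_l(\sigma,H) = \bigl(U(\sigma,H) \cap L_\sigma\bigr) \setminus \bigcup_{k < l} K^{\sigma k}, \qquad l \geq 1. \]
Put $\Gamma(\sigma,H) = R\Gamma(U(\sigma,H), \cF_r(W))$, and let $\sigma$ be inner. We have
\[ U_1(\sigma,H) = U_l(\sigma,H) \sqcup \coprod_{k<l} U(\sigma k,H), \]
and the stalk of $\cF_r(W)$ at $(\sigma,H)$ is zero. Letting $l \to \infty$, we see that the cohomology of $U_1(\sigma,H)$ is $\bigoplus_k \Gamma(\sigma k,H)$. By Eq.\eqref{equa:relation}, $U(\sigma,H)$ is the union of $U_1(\sigma,H)$ and $\coprod_k U(\sigma k, H \cup \{\sigma k\})$, and these meet in $\coprod_k U(\sigma k,H)$. Mayer--Vietoris gives
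\[ \Gamma(\sigma,H) \simeq \fib\Bigl( \bigoplus_k \Gamma(\sigma k,H) \oplus \prod_k \Gamma(\sigma k, H \cup \{\sigma k\}) \to \prod_k \Gamma(\sigma k,H) \Bigr). \]
By induction on $i = r - |\sigma|$ we obtain
\begin{equation} \label{equa:Gamma}
\Gamma(\sigma,\varnothing) \simeq (Q^iW)[-i], \qquad \Gamma(\sigma,H) = 0 \quad \text{for } H \neq \varnothing.
\end{equation}
The first assertion is the case of the empty sequence.

The preimages of $U(\sigma,H)$ and $U_l(\sigma,H)$ under $\pi : M_{r+1} \to M_r$ are the opens with the same names. So $R\pi_*\cF_{r+1}(W)$ has zero stalk at $(\sigma,H)$ if $|\sigma| < r$, and its stalks for $|\sigma| = r$ are given by Eq.\eqref{equa:Gamma} with $i = 1$. That is,
\[ R\pi_*\cF_{r+1}(W) \simeq \cF_r(QW)[-1]. \]
Take $W$ to be an $\FF_2$-vector space of cardinality $2^{\aleph_0}$, so that $QW \cong W$. Then the Eilenberg--MacLane sheaves $E_r = B^r\cF_r(W)$ satisfy $\pi_*E_{r+1} \simeq E_r$.

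The functor from locales to $\infty$-topoi preserves limits, \cite[6.4.5.7]{HTT}, and cofiltered limits of $\infty$-topoi are computed along direct images, \cite[6.3.3.1]{HTT}. So there is a sheaf $E$ on $M_\infty$ with $\pi_{r*}E \simeq E_r$, where $\pi_r : M_\infty \to M_r$ is the projection. Since $\Map(E,-) \simeq \lim_r \Map(E_r, \pi_{r*}-)$, we have $E \simeq \colim_r \pi_r^*E_r$. The $r$th term is $r$-connective, so $E$ is $\infty$-connective. Its space of global sections is $E_0 = W$, which is not contractible.
\end{proof}

\subsection{Comparison with the procdh topos}

\begin{defi}
A \emph{test family of height $r$} for a ring $R$ consists of an element $\eps \in R$; an element $t_\sigma \in R$ and positive integers $n_{\sigma 1} < n_{\sigma 2} < \cdots$ for each inner node $\sigma$; and for each $u \in M_r$, a zero dimensional local ring $A_u$ which is a localisation of a quotient of $R$. We require the following, where $u = (\kappa,H)$.
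\begin{enumerate}[label=(T\arabic*), leftmargin=3em]
 \item For each $f \in R$, the sets $\{u : f = 0 \text{ in } A_u\}$ and $\{u : f \in A_u^\times\}$ are open.
 \item Each $\eps t_\sigma$ is nilpotent in $R$, and $\eps \notin t_\sigma A_u$ if $\kappa \in K^\sigma$.
 \item If $e = \sigma k$ is an edge of $\kappa$, then $t_\sigma^{n_e} = 0$ in $A_u$ if and only if $e \notin H$.
\end{enumerate}
\end{defi}

By (T1), a quotient of a localisation of the constant sheaf $R$ on $M_r$ gives a sheaf of rings $\cA$ with stalks $A_u$. Note also that a test family of infinite height restricts to one of each finite height, along the subspaces $M_r \subseteq M_\infty$.

\begin{prop} \label{prop:retract}
Suppose $R$ has a test family of height $r$, and put $S = \Spec R$.
\begin{enumerate}
 \item If $r$ is finite, there is a procdh sheaf $F$ of $\FF_2$-vector spaces and a nonzero class $\xi \in H^r_{\procdh}(S,F)$. The class stays nonzero on every $D \in \Sch_S$ through which $(M_r,\cA) \to S$ factors.
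 \item If $r = \infty$, then $\cT_S$ is not hypercomplete and has infinite cohomological dimension.
\end{enumerate}
\end{prop}

\begin{proof}
We construct geometric morphisms
\[ \Shv(M_r,\cS) \xrightarrow{\ s\ } \cC \xrightarrow{\ q\ } \Shv(M_r,\cS), \qquad g : \cC \to \cT_S, \]
with $qs \simeq \mathrm{id}$.

\emph{Step 1. A covering.} For $t = t_\sigma$, write $[t^n = 0]$ and $[t \mid \eps]$ for the images of $\Spec R/t^n$ and $\Spec R[a]/(ta-\eps)$ in the final object of $\cT_S$. The closed subscheme $\{ta = \eps b\} \subseteq \PP^1_S$ maps isomorphically to $S$ away from $V(t)$. On the chart $b = 1$ we have $t \mid \eps$. On the chart $a = 1$ we have $t^2 = \eps t b$, so $t$ is nilpotent by (T2). Therefore
\begin{equation} \label{equa:cover}
[t \mid \eps] \cup \bigcup_n [t^n = 0] = \ast.
\end{equation}

\emph{Step 2. The $\infty$-topos $\cC$.} The product of the $\infty$-topoi $\Shv(K_r,\cS)$ and $\cT_S$ is the $\infty$-category of $\cT_S$-valued sheaves on $K_r$, \cite[\S 7.3.3]{HTT}. These are the contravariant functors on clopen subsets of $K_r$ which send finite disjoint unions to products. Let $\cC$ be the closed subtopos complementary to the open
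\[ \Omega = \bigcup_\sigma K^\sigma \times [t_\sigma \mid \eps], \]
and let $g$ be its projection to $\cT_S$. So $\cC$ consists of the objects $F$ with $F \times \Omega \simeq \Omega$, \cite[\S 7.3.2]{HTT}. Both conditions defining $\cC$ are stable under limits and geometric realisations. Hence the functors $\cC \to \cT_S$ given by evaluation at clopens preserve finite limits and effective epimorphisms, and therefore $n$-connective objects. They are jointly conservative, and $g_*$ is one of them. This has two consequences.
\begin{enumerate}[label=(\roman*)]
 \item If $\cT_S$ is hypercomplete, every $\infty$-connective object of $\cC$ is final.
 \item For an abelian sheaf $\cG$ in $\cC$ we have $g_*B^n\cG \simeq B^ng_*\cG$. So $H^n_{\procdh}(D, g_*\cG) \cong H^n(g^*D,\cG)$ for $D \in \Sch_S$.
\end{enumerate}

\emph{Step 3. The morphism $q$.} By Eq.\eqref{equa:cover}, we have $K^\sigma \subseteq \bigcup_n [t_\sigma^n = 0]$ in $\cC$. It follows that the opens
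\[ L'_\sigma = (K_r \setminus K^\sigma) \cup \bigcup_{l \geq 1} \Bigl( [t_\sigma^{n_{\sigma l}} = 0] \setminus \bigcup_{k<l} K^{\sigma k} \Bigr) \]
of $\cC$ satisfy the relations \eqref{equa:relation}. They define a morphism $q$ over $K_r$ with $q^*L_\sigma = L'_\sigma$.

\emph{Step 4. The morphism $s$.} Send $Y \in \Sch_S$ to the sheaf of morphisms of locally ringed spaces from $(M_r,\cA)$ to $Y$ over $S$. Its stalk at $u$ is $Y(A_u)$. This functor is left exact, and it preserves coverings because the $A_u$ are procdh local. So it defines a geometric morphism $\Shv(M_r,\cS) \to \cT_S$, \cite[6.2.3.20]{HTT}. Pair this with $M_r \to K_r$. The preimage of $\Omega$ is empty by (T2), so we obtain $s$.

We check that $u = (\kappa,H)$ lies in $s^*L'_\sigma$ if and only if it lies in $L_\sigma$. If $\kappa \notin K^\sigma$, it lies in both. The same holds if $\kappa = \sigma$, since then $t_\sigma$ is a nonunit in $A_u$ by (T2), hence nilpotent. If $\kappa \in K^{\sigma k}$, then $u \in s^*L'_\sigma$ exactly when $t_\sigma^{n_{\sigma k}} = 0$ in $A_u$, and by (T3) this means $u \in L_\sigma$. So $qs \simeq \mathrm{id}$.

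For (1), take $F = g_*q^*\cF_r(\FF_2)$, and let $\xi$ correspond under (ii) to the pullback of a nonzero class $\xi_0 \in H^r(M_r,\cF_r(\FF_2))$, Prop.\ref{prop:M}. A factorisation through $D$ is a global section of $s^*g^*D$. Pulling $\xi|_D$ back along it recovers $\xi_0$, so $\xi|_D \neq 0$.

For (2), let $E$ be the object from Proposition~\ref{prop:M}. Then $q^*E$ is $\infty$-connective, and it is not final because $s^*q^*E \simeq E$. So $\cT_S$ is not hypercomplete, by (i). The other assertion follows from (1) by restricting to finite heights.
\end{proof}

Test families can be built one edge at a time.

\begin{lemm} \label{lemm:glue}
Let $P$ be a ring and $x : K_r \to \Spec P$ a map which is continuous for the constructible topology. Suppose given elements $t_\sigma \in P$ and positive integers $n_{\sigma 1} < n_{\sigma 2} < \cdots$ for the inner nodes, and for each edge $e$ and $\kappa \in K^e$ an ideal $J_e(\kappa) \subseteq P_{x(\kappa)}$ whose radical is the maximal ideal. Assume the following.
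\begin{enumerate}[label=(\alph*)]
 \item For each $f \in P$ and edge $e$, the set $\{\kappa \in K^e : f \in J_e(\kappa)\}$ is open.
 \item For each $f \in P$, all but finitely many inner nodes $\sigma$ have the property that $f \in x(\kappa)$ implies $f \in J_{\sigma k}(\kappa)$, for all $k$ and $\kappa \in K^{\sigma k}$.
 \item We have $t_\sigma \in x(\kappa)$ for $\kappa \in K^\sigma$. If $e = \sigma k$ and $e'$ are edges of $\kappa$, then $t_\sigma^{n_e} \in J_{e'}(\kappa)$ if and only if $e' \neq e$.
\end{enumerate}
Then for any ideal $\fa'$ of $P$ which maps into every $x(\kappa)$ and every $J_e(\kappa)$, the ring $(P/\fa')[\eps]$ has a test family of height $r$, with $A_{(\kappa,H)}$ supported at $x(\kappa)$.
\end{lemm}

\begin{proof}
For $u = (\kappa,H)$ put
\[ J_u = x(\kappa)P_{x(\kappa)} \cap \bigcap_{e \in H} J_e(\kappa), \qquad A_u = (P_{x(\kappa)}/J_u)[\eps]. \]
By (b), an element of $x(\kappa)$ lies in all but finitely many of the $J_e(\kappa)$, so it has a power in $J_u$. Thus $A_u$ is local of dimension zero. Conditions (T2) and (T3) follow from (c), and being a unit is an open condition because $x$ is continuous.

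It remains to see that $\{u : f \notin J_u\}$ is closed for $f \in P$. It is the union of the closed set $\{u : f \notin x(\kappa)\}$ and the sets
\[ \Sigma_\sigma = \bigcup_k \{ u \in K^{\sigma k} \setminus L_\sigma : f \notin J_{\sigma k}(\kappa) \}, \]
and by (b) finitely many $\sigma$ suffice. The closed set $M_r \setminus L_\sigma$ is the disjoint union of its relatively open subsets $K^{\sigma k} \setminus L_\sigma$. By (a), $\Sigma_\sigma$ meets each of these in a closed set, so it is closed.
\end{proof}

\section{Counterexamples}

In this section we show that finite valuative dimension alone implies none of the conclusions of Theorem~\ref{theo:main}.

\begin{theo} \label{theo:lines}
Let $\FF$ be a field, $I$ an infinite set, $R = \FF[x_i : i \in I]/\langle x_ix_j : i \neq j \rangle$, and $\XX^I = \Spec R$.
\begin{enumerate}
 \item For every $r \in \NN$ there is an abelian sheaf $F$ with $H^r_{\procdh}(\XX^I,F) \neq 0$.
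 \item The $\infty$-topos $\cT_{\XX^I}$ is not hypercomplete.
 \item If $I$ is uncountable, the topos of procdh sheaves of sets does not have enough points.
\end{enumerate}
\end{theo}

\begin{proof}
For (1) and (2) we give a test family of infinite height, Prop.\ref{prop:retract}. Take $\eps$ and the $t_\sigma$ to be pairwise distinct variables, and $n_{\sigma k} = k$. For $u = (\kappa,H)$, let $A_u$ be the quotient of $R$ by $\eps^2$, by $t_\sigma^{k+1}$ for each $\sigma k \in H$, and by all the remaining variables. Conditions (T2) and (T3) are clear. Whether $f \in R$ is a unit in $A_u$ does not depend on $u$. The set where $f$ vanishes is empty or a finite intersection of sets
\[ \{u : t_\sigma^n = 0 \text{ in } A_u\} = L_\sigma \cup \bigcup_{k<n} K^{\sigma k}, \qquad n \geq 1, \]
which are open. This gives (T1).

For (3), consider the closed subschemes $Z_J = V(x_i^{|J|} : i \in J)$ for nonempty finite $J \subseteq I$. In a procdh local $R$-algebra the nilradical is prime, so at most one $x_i$ fails to be nilpotent. As $I$ is uncountable, there is an $n$ such that $x_i^n = 0$ for infinitely many $i$. So the family $\{Z_J \to \XX^I\}_J$ is surjective on all stalks.

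We claim it is not a covering. Consider the sieves containing a countable family which is surjective on all stalks. They form a Grothendieck topology containing the generators of the procdh topology. So if our family were a covering, countably many $Z_J$ would already be surjective on stalks. Choose distinct $i_1, i_2, \ldots \in I$ such that all these $J$ lie in $\{i_1,i_2,\dots\}$. Let $A$ be the quotient of $R$ by the elements $x_{i_m}^{m+1}$ and all the remaining variables. It is local of dimension zero, so procdh local. Only $n-1$ of the $x_{i_m}$ have vanishing $n$th power in $A$. So $\Spec A$ factors through none of these $Z_J$, a contradiction.
\end{proof}

The reason for the failure of hypercompleteness is a general one.

\begin{prop} \label{prop:punctured}
Let $\m$ be a prime of a ring $R$ with $\dim R_\m < \infty$. Suppose $\m R_\m$ is the radical of a countably generated ideal, but not of a finitely generated ideal. Then $\cT_{\Spec R}$ is not hypercomplete, and $\cT_{\Spec R[\eps]}$ has infinite cohomological dimension.
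\end{prop}

\begin{proof}
Let $f_1, f_2, \ldots \in \m$ generate $\m R_\m$ up to radical. We choose primes $\eta_i \subsetneq \m$ and elements $t_i \in \m$ recursively. By hypothesis some prime strictly contained in $\m$ contains $f_1,\dots,f_i,t_1,\dots,t_{i-1}$. Let $\eta_i$ be a maximal such prime, so $\dim R_\m/\eta_iR_\m = 1$. For $j < i$ we have $t_j \in \eta_i \setminus \eta_j$, so $\eta_j \not\subseteq \eta_i$ by maximality. Hence we can choose $t_i \in \m \cap \eta_1 \cap \dots \cap \eta_{i-1}$ outside $\eta_i$. Then $t_i \in \eta_j$ if and only if $i \neq j$, and each element of $\m$ lies in almost all $\eta_i$.

Reindex the pairs $(\eta_i,t_i)$ by the nodes of $K_\infty$. Lemma~\ref{lemm:glue} applies with $P = R$, $x(\kappa) = \m$, $n_{\sigma k} = k$, and $J_{\sigma k}(\kappa) = \eta_\sigma R_\m + t_\sigma^{k+1}R_\m$. So $R[\eps]$ has a test family of infinite height. We conclude by Proposition~\ref{prop:retract}, noting that $\cT_{\Spec R[\eps]}$ is a slice of $\cT_{\Spec R}$ and hypercompleteness passes to slices.
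\end{proof}

\section{Optimality}

In this section we prove Theorem~\ref{theo:C}. The absence of a weight gives a tree of specialisations, each accumulating at the previous one. We turn such a tree into a test family on a thickening.

\subsection{Deep subsets}

\begin{defi}
Let $X$ be a spectral space and $C \subseteq X$ a constructible subset. We say $C$ is \emph{$0$-deep} if it is nonempty. For $r \in \NN$, it is \emph{$(r+1)$-deep} if it contains a point $\eta$ and a proper specialisation $x$ of $\eta$, such that all constructible neighbourhoods of $x$ are $r$-deep. It is \emph{$\infty$-deep} if it contains a closed point of the space $X^{(\infty)}$.
\end{defi}

We will use that, by compactness, every constructible neighbourhood of a closed point of a spectral space contains a closed constructible neighbourhood.

\begin{lemm} \label{lemm:deep}
Let $X$ be a spectral space.
\begin{enumerate}
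 \item If $X$ is not ranked, it is $\infty$-deep. Every $\infty$-deep set contains a point $\eta$ and a proper specialisation $x$ of $\eta$, such that all constructible neighbourhoods of $x$ are $\infty$-deep.
 \item Suppose $\dim X \leq d < \infty$, and put $g_0 = 0$, $g_{r+1} = dg_r+1$. A constructible set $C$ with $C^{(g_r)} \neq \varnothing$ is $r$-deep.
 \item If $\dim X$ is finite and $\dimc X$ is not, there is a point whose constructible neighbourhoods are $r$-deep for all finite $r$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) By Lemma~\ref{lemm:derivative} the spectral space $X^{(\infty)}$ is nonempty, so it has a closed point. An $\infty$-deep set contains a nonempty closed constructible subset of $X^{(\infty)}$. Since $(X^{(\infty)})' = X^{(\infty)}$, this subset contains a non-closed point $\eta$ of $X^{(\infty)}$. Let $x$ be a closed point of $X^{(\infty)}$ to which $\eta$ specialises.

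For the other parts we prove the following, for $g \in \NN$ and $\dim X \leq d$.
\begin{enumerate}
 \item[($*$)] If every non-generic point of $X$ has a constructible neighbourhood $N$ with $N^{(g)} = \varnothing$, then $X^{(dg+1)} = \varnothing$.
\end{enumerate}
Let $x$ be non-generic and $i = \dim \overline{\{x\}} \leq d-1$. We show $x \notin X^{((i+1)g)}$ by induction on $i$. We may assume $x \in Y := X^{(ig)}$. By induction no proper specialisation of $x$ lies in $Y$, so $x$ is closed in $Y$. Choose a closed constructible neighbourhood $C$ of $x$ in $Y$ contained in $N$. Then $C \cap Y^{(g)} = C^{(g)} \subseteq N^{(g)} = \varnothing$, as required. So $X^{(dg)}$ consists of generic points of $X$. It therefore has no non-closed points, which proves ($*$).

Part (2) follows by induction on $r$, applying ($*$) to $C$ with $g = g_r$. For (3), suppose every point has a constructible neighbourhood $N$ with $N^{(g)} = \varnothing$ for some finite $g$. By compactness one $g$ works for all points, and $\dimc X$ is finite by ($*$). So some point has no such neighbourhood, and (2) applies.
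\end{proof}

\subsection{Thickenings}

Let $P = \ZZ[T_1,T_2,\dots]$ and $P_j = \ZZ[T_1,\dots,T_j]$, and fix an enumeration $P = \{f_1,f_2,\dots\}$. For a prime $x$ of $P$, we have the constructible neighbourhoods
\[ N_j(x) = \{ y \in \Spec P : y \supseteq x \cap P_j, \text{ and } f_i \notin y \text{ for all } i \leq j \text{ with } f_i \notin x \}. \]

\begin{lemm} \label{lemm:exponents}
Let $\fb \subseteq P$ be a finitely generated prime and $a \in P \setminus \fb$. There is a function $m : P \to \ZZ_{\geq 1}$ such that for every prime $y \supseteq \fb$ we have
\[ a \notin \bigl(\fb + \langle f^{m(f)} : f \in y \rangle\bigr)P_y. \]
\end{lemm}

\begin{proof}
Let $\fc \subseteq P$ be a finitely generated ideal and $f \in P$. We claim that for all large $m$, and all primes $y \ni f$ with $a \notin \fc P_y$, we have $a \notin (\fc + \langle f^m \rangle)P_y$. By flatness we may replace $P$ with a Noetherian ring $P_j$ containing $a$, $f$, and generators of $\fc$. The primes in question then form a closed set with finitely many generic points. At these the claim is Krull's intersection theorem, and it passes to their specialisations.

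Choose $m(f_i)$ recursively, so that the claim holds for $f = f_i$ and each of the finitely many ideals $\fc = \fb + \langle f_h^{m(f_h)} : h \in I \rangle$ with $I \subseteq \{1,\dots,i-1\}$. For $y \supseteq \fb$ we have $a \notin \fb P_y$, since $\fb$ is prime. By induction on $i$, this remains true after adding the generators $f_h^{m(f_h)}$ with $h \leq i$ and $f_h \in y$.
\end{proof}

\begin{prop} \label{prop:thicken}
Let $\fa \subseteq P$ be an ideal, $r \in \NN \cup \{\infty\}$, $j \in \NN$, and let $C \subseteq \Spec P/\fa$ be $r$-deep. There is an ideal $\fa^+ \subseteq P$ with the following properties.
\begin{enumerate}
 \item Every element of $\fa$ has a power in $\fa^+$.
 \item Every element of $P_j$ which vanishes at all points of $C$ lies in $\fa^+$.
 \item For every ideal $\fa' \subseteq \fa^+$, the ring $(P/\fa')[\eps]$ has a test family of height $r$ whose rings $A_u$ are supported at points of $C$.
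\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1. The tree.} We recursively choose an $(r-|\sigma|)$-deep set $C_\sigma$ for each node, starting with $C$ at the empty sequence. If $|\sigma| = r$, let $x_\sigma$ be any point of $C_\sigma$. If $\sigma$ is inner, choose primes $\eta_\sigma \subsetneq x_\sigma$ in $C_\sigma$ such that all constructible neighbourhoods of $x_\sigma$ are $(r-|\sigma|-1)$-deep, using Lemma~\ref{lemm:deep}(1) if $r = \infty$. Choose also $t_\sigma \in x_\sigma \setminus \eta_\sigma$. For $e = \sigma k$ put
\[ C_e = C_\sigma \cap N_{j_e}(x_\sigma). \]
Here the integers $j_e \geq j$ are chosen so that $t_\sigma \in P_{j_e}$, so that they increase along each sequence, and so that only finitely many lie below any given bound. The last condition is possible because there are countably many edges.

Put $x(\sigma) = x_\sigma$ for a node. For an infinite sequence $\kappa$, let $x(\kappa)$ be a point in the intersection of the $C_e$ over the edges of $\kappa$, which is nonempty by compactness. Thus $x(K^\sigma) \subseteq C_\sigma$ for all $\sigma$.

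Given $f \in P$, call an edge $e = \sigma k$ \emph{late} if $f \in P_{j_e} \cap \{f_1,\dots,f_{j_e}\}$. All but finitely many edges are late, and an edge extending a late edge is late. If $e$ is late and $y \in C_e$, then $f \in y$ if and only if $f \in x_\sigma$. So $f \in x(\kappa)$ if and only if $f \in x_\tau$, where $\tau$ is the longest finite initial segment of $\kappa$ which is not a late edge. As $\tau$ is a locally constant function of $\kappa$, the map $x$ is continuous for the constructible topology.

\emph{Step 2. The ideals.} For $e = \sigma k$ put $\fb_e = (\eta_\sigma \cap P_{j_e})P$. This is a finitely generated prime. It does not contain $t_\sigma$, and it is contained in every prime of $C_e$. By recursion on the length of $e$, define
\[ n_e = k + \max\{ m_{e'}(t_\sigma) : e' \text{ an edge of } \sigma \}, \]
the empty maximum being zero, and let $m_e$ be the function given by Lemma~\ref{lemm:exponents} for $\fb_e$ and $a = t_\sigma^{n_e}$. For $\kappa \in K^e$ put
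\[ J_e(\kappa) = \bigl(\fb_e + \langle f^{m_e(f)} : f \in x(\kappa) \rangle\bigr)P_{x(\kappa)}. \]

We check the conditions of Lemma~\ref{lemm:glue}. Membership of an element in $J_e(\kappa)$ is witnessed by finitely many elements of $x(\kappa)$ and one denominator outside it, so (a) follows from the continuity of $x$. For (b), suppose $\sigma$ is a late edge for $f$, $\kappa \in K^{\sigma k}$, and $f \in x(\kappa)$. Both $x(\kappa)$ and $\eta_\sigma$ lie in $C_\sigma$, so $f \in \eta_\sigma$, and hence $f \in \fb_{\sigma k}$.

For (c), note that $t_\sigma$ lies in $x_\sigma$ and in every prime of every $C_{\sigma k}$. Let $e = \sigma k$ and $e'$ be edges of $\kappa$. If $e' = e$, then $t_\sigma^{n_e} \notin J_e(\kappa)$ by the choice of $m_e$. If $e'$ is shorter than $e$, then $t_\sigma^{n_e} \in J_{e'}(\kappa)$ by the choice of $n_e$. If $e'$ is longer, with parent $\tau$, then $\eta_\tau \in C_e$, so $t_\sigma \in \eta_\tau \cap P_{j_{e'}} \subseteq \fb_{e'}$.

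\emph{Step 3. Conclusion.} Let $\fa^+$ be the set of elements lying in all $x(\kappa)$ and all $J_e(\kappa)$. Lemma~\ref{lemm:glue} gives (3). Suppose $f$ vanishes at all points of $C$. Then $f \in \fb_e$ whenever $f \in P_{j_e}$, which gives (2). In general only finitely many edges have $f \notin P_{j_e}$, and $f^N \in \fa^+$ as soon as $N \geq 1$ is at least $m_e(f)$ for each of them. This gives (1).
\end{proof}

\begin{theo} \label{theo:optimal}
Let $S$ be the spectrum of a countable ring.
\begin{enumerate}
 \item If $S$ is not ranked, it has a thickening $S'$ such that $\cT_{S'}$ is not hypercomplete and has infinite cohomological dimension.
 \item If $\dim S$ is finite and $\dimc S$ is not, then $S$ has a thickening $S'$ such that $\cT_{S'}$ has infinite cohomological dimension and a non-convergent Postnikov tower.
 \item If $\dim S = 1$ and $\dimc S \geq r$ with $r \in \NN$, then $S$ has a thickening $S'$ such that $\cT_{S'}$ has cohomological dimension $\geq r$.
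\end{enumerate}
Consequently, Theorem~\ref{theo:C} holds.
\end{theo}

\begin{proof}
Write $S = \Spec P/\fa$. In (1) and (3), $S$ is $\infty$-deep, resp.\ $r$-deep, by Lemma~\ref{lemm:deep}. Apply Proposition~\ref{prop:thicken} with $C = S$. Then $S' = \Spec (P/(\fa \cap \fa^+))[\eps]$ is a thickening of $S$, and Proposition~\ref{prop:retract} applies to it.

For (2), let $x$ be a point as in Lemma~\ref{lemm:deep}(3). For each $r \geq 1$, apply Proposition~\ref{prop:thicken} with $C = S \cap N_r(x)$ and $j = r$, obtaining an ideal $\fa_r^+ \supseteq x \cap P_r$. An element of $\fa$ lies in almost all $\fa_r^+$ and has a power in each of them. So
\[ S' = \Spec (P/\fa')[\eps], \qquad \fa' = \fa \cap \bigcap_r \fa_r^+, \]
is a thickening of $S$, with a test family of every finite height. Let $D_r \in \Sch_{S'}$ be the subscheme defined by killing $x \cap P_r$ and inverting the $f_i \notin x$ with $i \leq r$. The $r$th test family factors through $D_r$. So Proposition~\ref{prop:retract} gives classes $\xi_r \in H^r_{\procdh}(S',F_r)$ with $\xi_r|_{D_r} \neq 0$. In particular the cohomological dimension is infinite.

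No covering of $S'$ kills all the $\xi_r$ at once. Indeed, $\lim_r D_r = \Spec \kk(x)[\eps]$ is procdh local, so it factors through a member of the covering, and then so does $D_r$ for large $r$. It follows that the sheaf $\prod_{r \geq 1} B^rF_r$ is not connected. But it is the limit of the Postnikov tower of the connected sheaf $\colim_n \prod_{1 \leq r \leq n} B^rF_r$. This proves (2).

Finally, let $S$ be as in Theorem~\ref{theo:C}. Weights and valuative dimension are unchanged by thickenings. So (a) implies (b) and (d), by Proposition~\ref{prop:compare}(2) and Corollary~\ref{coro:postnikov}. Condition (b) implies (c), \cite[7.2.2.30]{HTT}, and each of (c) and (d) implies (a) by (2). The statement about hypercompleteness is Theorem~\ref{theo:main}(2) together with (1).
\end{proof}

\begin{exam} \label{exam:nil}
For $1 \leq r \leq \infty$, let $R_r$ be the countable ring of tuples $(c,(p_\sigma)_\sigma)$ of the following form: $c : K_r \to \FF_2$ is locally constant, $p_\sigma \in \FF_2[t]$ satisfies $p_\sigma(0) = c(\sigma)$ for each inner node $\sigma$, and almost all $p_\sigma$ are constant. So $S_r = \Spec R_r$ is the profinite set $K_r$ with an affine line attached at each inner node. Its local rings are fields and discrete valuation rings. Hence $\dim_v S_r = 1$, and $\cT_{S_r}$ has homotopy dimension $\leq 1$ by Lemma~\ref{lemm:nis}.

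The non-closed points of $S_r$ are the generic points $\eta_\sigma$ of the lines. In the constructible topology, a set of points $\eta_\sigma$ has the same accumulation points as the corresponding set of nodes in $K_r$. For finite $r$ and $i \geq 1$ it follows that
\[ S_r^{(i)} = \{\eta_\sigma : |\sigma| \leq r-i\} \cup \{\sigma : |\sigma| < r-i\}, \]
so $\dimc S_r = r$. By Theorem~\ref{theo:optimal}(3) and Theorem~\ref{theo:A}, some thickening of $S_r$ has procdh homotopy dimension between $r$ and $2r$. So even when the homotopy dimension is finite, it is not bounded in terms of the valuative dimension.

For $r = \infty$, the derivatives stabilise at the union of $K_\infty$ and the points $\eta_\sigma$. So $S_\infty$ is not ranked, and it has a thickening whose procdh $\infty$-topos has infinite cohomological dimension and is not hypercomplete.
\end{exam}

\end{document}
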